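# Hyperbolic Locality Sensitive Hashing from One Gaussian Identity

Claude

*Autonomous unpublished manuscript*

## Abstract

Deng, Gao, Lu, Luo and Xin constructed locality sensitive hash families for hyperbolic space $\mathbb H^d$, with exponent $\rho\le 1/c$ for $d=2$ and $\rho\le 1.59/c$ for $d\ge3$. Their proof combines integral geometry in the plane with a lossy projection from $\mathbb H^d$ to $\mathbb H^2$. We give a short proof of both bounds that needs neither ingredient. In the Klein model, a Gaussian projection followed by one fixed increasing function maps $\mathbb H^d$ to the real line and preserves every distance exactly in expectation. This is checked by completing a square. Random thresholds then give $\rho=1/c$ for every $d\ge 2$ and $c>1$, on the whole space, with collision probabilities that do not depend on $d$.

## 1 Introduction

Locality Sensitive Hashing (LSH), introduced by Indyk and Motwani [8], reduces approximate nearest neighbor search to finding a random partition that separates far pairs more often than near pairs. Its quality is measured by an exponent $\rho$, which depends on the approximation factor $c$. The exponent is $1/c$ for Hamming distance and $1/c^2$ for Euclidean distance, up to lower-order terms [1, 8, 11].

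Hyperbolic space is a common host for hierarchical data [10], so it is natural to ask for its exponent. The first constructions are due to Deng, Gao, Lu, Luo and Xin [4]. This paper gives a simpler proof of their upper bounds, which also removes their loss in high dimension.

### 1.1 LSH Framework

**Definition 1 (Locality Sensitive Hashing).** Let $r>0$, $c>1$ and $0<p_2<p_1<1$. A distribution $\mathcal H$ on functions from a metric space $(M,d_M)$ to a countable set is *$(r,cr,p_1,p_2)$-sensitive* if, for all $x,y\in M$,

$$
\begin{aligned}
d_M(x,y)\le r&\implies \Pr_{h\sim\mathcal H}[h(x)=h(y)]\ge p_1,\\
d_M(x,y)\ge cr&\implies \Pr_{h\sim\mathcal H}[h(x)=h(y)]\le p_2.
\end{aligned}
$$

Its exponent is $\rho(\mathcal H)=\log(1/p_1)/\log(1/p_2)$.

The main result of [4] is that such a family exists with $\rho\le1/c$ in $\mathbb H^2$, and with $\rho\le1.59/c$ in $\mathbb H^d$ for $d\ge3$.

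### 1.2 Results and Techniques

Both statements are contained in the following theorem.

**Theorem 2.** *Let $d\ge2$ and $\lambda>0$. There is a distribution $\mathcal H$ on functions from $\mathbb H^d$ to a countable set such that*

$$
\Pr_{h\sim\mathcal H}[h(x)=h(y)]=e^{-\lambda d_{\mathbb H}(x,y)}\qquad\text{for all }x,y\in\mathbb H^d.
$$

*In particular, for every $r>0$ and $c>1$, the family is $(r,cr,e^{-\lambda r},e^{-\lambda cr})$-sensitive, and $\rho(\mathcal H)=1/c$.*

The construction in [4] works inside a ball containing the data, and its analysis for $d\ge3$ gives $p_1>p_2$ only when $c$ exceeds about $1.59$. Theorem 2 has neither restriction. Moreover, $p_1$ can be given any value in $(0,1)$, so the bound does not rely on probabilities that vanish as $d$ grows.

The proof in [4] has two stages. In the plane, it takes the invariant measure on geodesics from integral geometry and computes the measure of those separating two points. In higher dimension, it projects the horizontal coordinates of the half-space model, following Benjamini and Makarychev [2]. It then proves a distortion lemma and estimates the collision probability from above and below. The gap between these two estimates is the factor $1.59$.

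We instead project straight to a line, using the Klein model, in which $\mathbb H^d$ is the open unit ball of $\mathbb R^d$. For $u\in\mathbb R$ and $g\in\mathbb R^d$, define

$$
F(u)=\sqrt{\frac\pi2}\int_0^u e^{z^2/2}\,dz,\qquad f_g(x)=F(g\cdot x).
$$

The function $F$ is an odd increasing bijection of $\mathbb R$.

**Theorem 3.** *If $g$ is a standard Gaussian vector in $\mathbb R^d$, then for all $x,y\in\mathbb H^d$,*

$$
\mathbb E\,|f_g(x)-f_g(y)|=d_{\mathbb H}(x,y).
$$

Section 2 proves Theorem 3, and Section 3 deduces Theorem 2. Besides calculus, they use only the definition of hyperbolic distance and the marking theorem for Poisson processes. Section 4, which the main proof does not need, gives a one-bit version.

### 1.3 Related Work

Hashing by random hyperplanes is due to Charikar [3]. Hashing by Gaussian projection to a line is due to Datar, Immorlica, Indyk and Mirrokni [5]. Theorem 3 is a hyperbolic analogue of the identity $\mathbb E|g\cdot x-g\cdot y|=\sqrt{2/\pi}\,\|x-y\|$.

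The closest geometric result is Robertson's Crofton formula [12]: in every dimension, the invariant measure of the hyperplanes meeting a segment of $\mathbb H^d$ is proportional to its length. Thus it is known that $\mathbb H^d$ embeds isometrically in $L_1$. Inserting that formula into the planar argument of [4] would also give $\rho\le1/c$ on a ball. Robertson's proof, however, obtains the measure from the unimodularity of two Lie groups. It then uses a compactness lemma, two-point homogeneity and an additivity argument. Theorem 3 is an explicit Crofton formula whose proof uses no invariant measure and no hyperbolic isometry.

Our buckets are the cells of a Poisson hyperplane tessellation, a standard object in stochastic geometry; see Gusakova, Kabluchko and Thäle [7] for the hyperbolic case. The passage from a Crofton formula to an exponential collision probability is also standard, and Gorodissky and Wagner [6] use it for LSH in $\ell_p$. Our contribution is the dimension-free Gaussian formula of Theorem 3 and its direct verification, which we have not found in the literature.

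## 2 Dimension Reduction from $\mathbb H^d$ to a Line

In the Klein model $\mathbb H^d=\{x\in\mathbb R^d:\|x\|<1\}$, two distinct points $x,y$ lie on a unique chord of the ball. Their distance is half the logarithm of their cross-ratio with the endpoints of the chord.

Let $m$ be the midpoint of this chord and $v$ the unit vector in the direction of $y-x$, so that $m\perp v$. Put $b=\|m\|$, and let $a=\sqrt{1-b^2}$ be the half-length of the chord. Then $x=m+s_1v$ and $y=m+s_2v$ with $-a<s_1<s_2<a$, and the definition of distance reads

$$
d_{\mathbb H}(x,y)=\frac12\log\frac{(a+s_2)(a-s_1)}{(a+s_1)(a-s_2)}=\int_{s_1}^{s_2}\frac{a}{a^2-s^2}\,ds. \tag{1}
$$

**Proof of Theorem 3.** The case $x=y$ is trivial, so we use the notation above. Since $m\perp v$, we can write $g\cdot v=X$ and $g\cdot m=bY$ with $X,Y$ independent standard Gaussians. Along the chord, $f_g(m+sv)=F(sX+bY)$ is monotone in $s$. Hence

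$$
|f_g(x)-f_g(y)|=\sqrt{\frac\pi2}\int_{s_1}^{s_2}|X|\,e^{(sX+bY)^2/2}\,ds. \tag{2}
$$

Fix $|s|<a$. Using $a^2+b^2=1$, we complete the square:

$$
\xi^2+\eta^2-(s\xi+b\eta)^2=\Big(1-\frac{s^2}{a^2}\Big)\xi^2+\Big(a\eta-\frac{sb}{a}\,\xi\Big)^2.
$$

Integrating first over $\eta$ and then over $\xi$ gives

$$
\begin{aligned}
\mathbb E\Big[|X|\,e^{(sX+bY)^2/2}\Big]
&=\frac1{2\pi}\int_{\mathbb R}|\xi|\,e^{-(1-s^2/a^2)\xi^2/2}\int_{\mathbb R}e^{-(a\eta-sb\xi/a)^2/2}\,d\eta\,d\xi\\
&=\frac1{2\pi}\cdot\frac{2}{1-s^2/a^2}\cdot\frac{\sqrt{2\pi}}{a}
=\sqrt{\frac2\pi}\;\frac{a}{a^2-s^2}.
\end{aligned}
$$

The integrand in (2) is nonnegative, so we may take the expectation under the integral. The result is (1). $\square$

## 3 Locality Sensitive Hashing for $\mathbb H^d$

A random threshold on the line separates two numbers at a rate proportional to their distance. We use a Poisson process of thresholds, each with its own projection.

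> **Input:** A dimension $d$ and a parameter $\lambda>0$.
>
> 1. Sample a Poisson process $t_1<t_2<\cdots$ of rate $2\lambda$ on $(0,\infty)$.
> 2. Independently, sample i.i.d. standard Gaussian vectors $g_1,g_2,\ldots$ in $\mathbb R^d$.
> 3. Hash $x\in\mathbb H^d$ to the set $h(x)=\{i: f_{g_i}(x)>t_i\}$.

We use the marking theorem [9, Section 5.2] in the following form. Let $A\subseteq(0,\infty)\times\mathbb R^d$ be a Borel set, and let $\ell$ be the expected Lebesgue measure of $\{t:(t,g)\in A\}$. If $\ell<\infty$, then the number of indices $i$ with $(t_i,g_i)\in A$ is Poisson with mean $2\lambda\ell$.

**Proof of Theorem 2.** An index $i$ belongs to exactly one of $h(x)$ and $h(y)$ when $t_i$ lies between $f_{g_i}(x)$ and $f_{g_i}(y)$, the lower endpoint included.

By Theorem 3, the interval between $f_g(x)$ and $f_g(y)$ has expected length $d_{\mathbb H}(x,y)$. Replacing $g$ by $-g$ reflects this interval about $0$, so its positive part has expected length $d_{\mathbb H}(x,y)/2$. The size of the symmetric difference $h(x)\triangle h(y)$ is therefore Poisson with mean $\lambda d_{\mathbb H}(x,y)$. It is zero with probability $e^{-\lambda d_{\mathbb H}(x,y)}$, as claimed.

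It remains to check that the range is countable. Since $h(0)=\emptyset$, the previous paragraph shows that, almost surely, $h(q)$ is finite for all rational points $q$ of the ball. Every $x\in\mathbb H^d$ is a convex combination of finitely many such points $q_j$. Then $g_i\cdot x\le\max_j g_i\cdot q_j$ for every $i$, so $h(x)\subseteq\bigcup_j h(q_j)$. Thus, almost surely, $h$ takes all its values in the countable set of finite subsets of $\mathbb N$. $\square$

## 4 One-Bit Hashing in a Ball

The hash functions of [4] return one bit and take $O(d)$ time to evaluate. For points in a ball, a single threshold gives the same features with an arbitrarily small loss in the exponent.

**Corollary 4.** *Let $R,r>0$ and $1<c'<c$. The hyperbolic ball $B(0,R)\subset\mathbb H^d$ has an $(r,cr,p_1,p_2)$-sensitive family with $\rho\le1/c'$, in which each function compares one inner product with a threshold. The probabilities $p_1,p_2$ do not depend on $d$.*

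**Proof.** Draw $t$ uniformly from $[-w/2,w/2]$, independently of $g$, where $w$ is chosen below. Let $h(x)$ indicate whether $f_g(x)>t$, that is, whether $g\cdot x>F^{-1}(t)$.

Let $Z$ be a standard Gaussian and put $W=F(|Z|\tanh R)$. Applying Theorem 3 to the origin and a point at distance $R$ gives $\mathbb EW=R$. Therefore

$$
\delta(w):=\mathbb E\max(W-w/2,\,0)\longrightarrow0\qquad\text{as }w\to\infty.
$$

For $x\in B(0,R)$ we have $\|x\|\le\tanh R$, so $|f_g(x)|$ is stochastically dominated by $W$. Hence, for $x,y\in B(0,R)$, the part of the interval between $f_g(x)$ and $f_g(y)$ outside $[-w/2,w/2]$ has expected length at most $2\delta(w)$. By Theorem 3,

$$
d_{\mathbb H}(x,y)-2\delta(w)\le w\Pr[h(x)\ne h(y)]\le d_{\mathbb H}(x,y).
$$

Choose $w>cr$ with $2\delta(w)\le(c-c')r$. This choice does not involve $d$, and it allows $p_1=1-r/w$ and $p_2=1-c'r/w$. Bernoulli's inequality gives $p_2\le p_1^{c'}$, so $\rho\le1/c'$. $\square$

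## 5 Conclusion

One Gaussian computation gives $\rho=1/c$ for hyperbolic space in every dimension, and with it both upper bounds of [4]. The improvement concerns the proof and the exponent. We claim no gain in running time for large $R$, where the window $w$ of Section 4 can be much larger than the normalizing constant $\pi\sinh R$ of the planar scheme in [4]. We have not revisited the lower bound $1/c^2-o_d(1)$ that [4] derives from [11], and Theorem 2 does not close the gap to it.
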